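\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\thl}{\underline{\theta}}
\newcommand{\thh}{\overline{\theta}}

\title{Optimal grading contests: a proof by chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Goel's theorem on effort-maximizing grading schemes for agents with private abilities. Expected effort is a positively weighted sum of the expected heights of a random polygon, inscribed in a curve determined by the ability distribution. Pooling ranks replaces part of the polygon by a chord, so each case of the theorem reduces to asking whether the curve lies above or below that chord. The argument needs no smoothness or tail condition on the distribution.
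\end{abstract}

\section{Introduction}

A class graded on a curve is a contest whose prizes consist of information. Students work to outrank one another, employers see only the resulting grades, and a grade is worth the wage it commands. By deciding which ranks share a grade, the instructor therefore influences how hard the class works. Goel \cite{goel} found the form of the best such decision for two broad classes of ability distributions. In this paper, we give a simpler proof of his main theorem.

In the model, $n$ agents draw their marginal costs of effort from a distribution $F$, and the answer depends on the curve $h(t)=t/F^{-1}(t)$. If $h$ is concave, it is optimal to reveal some number of top ranks and pool the rest. If $h$ is convex, it is optimal to single out the winner and use at most two further grades. In either case, if $h$ is also increasing, the last rank should have a grade of its own.

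Our proof rests on one identity. Draw $n-1$ uniform points $T_1<\dots<T_{n-1}$ in $(0,1)$. Whenever the scheme separates rank $k$ from rank $k+1$, mark the point $(T_k,h(T_k))$. Join the marked points to form a polygon running from $(0,0)$ to $(1,0)$. We show that expected effort is a weighted sum of the expected heights of this polygon at $T_1,\dots,T_{n-1}$, with positive weights that are the same for all schemes. The reason is that the gaps between uniform points are exchangeable. Separating two ranks is thus profitable whenever the new vertex is sure to lie above the chord it replaces, and the hypotheses on $h$ tell us directly when this happens.

The original proof first establishes two theorems on the marginal effects of individual prizes. These use a Beta integral, repeated applications of a single-crossing inequality, and two integrations by parts, each with its own boundary analysis at zero cost. Grading schemes are then compared through sequences of transfers between prizes. The identity replaces all of these steps. It also lets us drop the regularity assumptions on $F$ and identify the scheme that is optimal in the convex case.

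\subsection*{Literature review}

The model and Theorem~\ref{thm:main} are due to Goel \cite[Theorem 3]{goel}. The equilibrium is that of Moldovanu and Sela \cite{ms}, and is an instance of the payment identity of Myerson \cite{myerson}. Moldovanu, Sela and Shi \cite{mss} used order statistics to study the related design of status categories, and showed there that the top category should contain a single agent. Our last step, which adds or removes divisions between grades, follows the same order of comparisons as Goel's.

The closest methods come from auction theory, where $h$ is the revenue curve of a bidder with value $1/\theta$ (Bulow and Roberts \cite{br}). Writing multi-unit revenue in terms of this curve and uniform order statistics is standard; see, for example, \cite{bfl}. So is the idea that pooling an interval of \emph{types} replaces the revenue curve by a chord; see \cite{myerson} and the ``switching trick'' of Roughgarden and Schrijvers \cite{rs}. For pooling \emph{ranks}, Chawla, Hartline and Nekipelov \cite{chn} decompose a position auction into $k$-unit auctions, and find the optimum from the least concave majorant of the sequence of $k$-unit revenues. Our summation by parts is the one underlying their argument. Kleiner, Moldovanu and Strack \cite{kms} give a general theory of such ironing problems.\footnote{A recent preprint \cite{unified} also treats optimal grading and cites \cite{kms}. We have seen only its bibliographic record, so our comparisons do not extend to it, and we claim no priority for Proposition~\ref{prop:convex}.} To reach Goel's theorem by ironing, one must still derive the shape of the revenue sequence from the shape of $h$, and then locate its majorant. Our contribution is to express the pooling of ranks through random chords of $h$ itself, which makes both steps unnecessary.

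Section 2 sets out the contest, and Section 3 gives its equilibrium. Section 4 introduces grading schemes and states the identity and the theorem. Section 5 has closing remarks. The appendix contains complete proofs, which use none of the results cited above.

\section{Model}

There are $n\ge 2$ risk-neutral agents. Each privately observes a marginal cost $\theta\in[\thl,\thh]$, where $0\le\thl<\thh<\infty$. Costs are independent with common distribution $F$.

\begin{assumption}\label{ass:F}
$F$ is continuous and strictly increasing on $[\thl,\thh]$, with $F(\thl)=0$.
\end{assumption}

This is implicit in \cite{goel}, where $F$ is inverted. The further requirements made there, that $F$ have a differentiable density and that $t^2/F^{-1}(t)\to0$ as $t\to 0$, are not needed.

A \emph{contest} is a vector of prizes $v_1\ge\dots\ge v_n$. Agents choose efforts simultaneously and are ranked from highest effort to lowest, with ties resolved uniformly at random. Costs are linear, as in Goel's theorem: an agent with cost $\theta$ who exerts $x\ge0$ and finishes in rank $k$ earns $v_k-\theta x$. The designer maximizes an agent's expected effort in symmetric Bayes-Nash equilibrium.

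\subsection*{Notation and Facts}

Let $Q=F^{-1}$. We call $t=F(\theta)$ the agent's \emph{type}, so types are uniform and type $t$ has cost $Q(t)$. The endpoints have probability zero, and a zero-cost agent may have no best response, so we consider strategies on $(0,1)$. Define
\[
h(t)=\frac{t}{Q(t)}\quad\text{for }0<t<1,\qquad h(0)=h(1)=0 .
\]
The two end values are a convention. When we call $h$ increasing, concave or convex, we mean weakly so, and on the open interval only.

Let $T_1<\dots<T_{n-1}$ be the ordered types of an agent's rivals, and put $T_0=0$ and $T_n=1$. Write
\[
a_k=\E[h(T_k)],\qquad\text{so that } a_0=a_n=0 .
\]
We use two elementary facts about uniform order statistics (see, e.g., Pyke \cite{pyke}). First, for $0<k<n$, $T_k$ has a polynomial density that is positive on $(0,1)$; that of $T_1$ is $(n-1)(1-t)^{n-2}$. Second, the vector of gaps $(T_k-T_{k-1})_{k=1}^n$ is uniform on the simplex, so \emph{permuting the gaps does not change their joint distribution}.

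\section{Equilibrium}

The following is the known equilibrium of \cite{ms} and \cite{goel}, written in terms of the rivals' types.

\begin{lem}\label{lem:eq}
Every contest $v$ has exactly one symmetric equilibrium, namely
\[
X_v(t)=\sum_{k=1}^{n-1}(v_k-v_{k+1})\,\E\!\left[\frac{\one\{T_k>t\}}{Q(T_k)}\right].
\]
Its expected effort is $\sum_{k=1}^{n-1}(v_k-v_{k+1})\,a_k$, with $0\cdot\infty=0$.
\end{lem}

Intuitively, overtaking the rival of type $T_k$ adds $v_k-v_{k+1}$ to an agent's prize. The equilibrium charges for this step the effort that would leave that rival indifferent. An agent therefore wants to overtake exactly those rivals whose costs exceed her own.

\section{Grading schemes}

A \emph{grading scheme} is a list of integers $g=(n_1,\dots,n_B)$ with $0=n_0<n_1<\dots<n_B=n$. We call $n_0,\dots,n_B$ its \emph{cuts}. If $i<j$ are consecutive cuts, the ranks $i+1,\dots,j$ form a \emph{block} and share a grade. An entry that is repeated in a list is counted once, so $(1,1,n)$ means $(1,n)$.

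As in \cite{goel}, the market takes a better rank to indicate a lower cost and pays the expected wage. Let $\theta_{(1)}<\dots<\theta_{(n)}$ be the ordered costs of all $n$ agents.

\begin{assumption}\label{ass:w}
For some strictly decreasing $w:[\thl,\thh]\to\R_+$, the grade shared by ranks $i+1,\dots,j$ is worth $\E[w(\theta)\mid\theta\in\{\theta_{(i+1)},\dots,\theta_{(j)}\}]$.
\end{assumption}

\subsection{Contests induced by grading schemes}

Let $v_k^*=\E[w(\theta_{(k)})]$. Since $w$ is bounded and strictly decreasing, these numbers are finite and $v_1^*>\dots>v_n^*$. An agent is equally likely to hold each rank, so $g$ induces the contest
\begin{equation}\label{eq:prizes}
v_k(g)=\frac{v^*_{i+1}+\dots+v^*_j}{j-i}\qquad\text{for $k$ in the block $i+1,\dots,j$.}
\end{equation}
Write $e(g)$ for its expected effort.

The \emph{polygon} of $g$ is the random function $h_g$ on $[0,1]$ that equals $h$ at $T_{n_0},\dots,T_{n_B}$ and is affine between consecutive ones.

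\begin{lem}\label{lem:polygon}
If $h$ is integrable, then for every grading scheme $g$,
\begin{equation}\label{eq:polygon}
e(g)=\sum_{k=1}^{n-1}(v_k^*-v_{k+1}^*)\,\E[h_g(T_k)].
\end{equation}
\end{lem}

To prove Lemma~\ref{lem:polygon}, we note that the gaps within a block are exchangeable, so the polygon rises by the same expected amount across each of them. Averaging the prizes within a block then has the same effect on effort as replacing $h$ by its chord. The weights in \eqref{eq:polygon} are positive and do not involve $g$. Hence a higher polygon means more effort.

\subsection{Effort-maximizing grading schemes}

We can now state Goel's theorem. A scheme is \emph{optimal} if it maximizes $e(g)$.

\begin{thm}\label{thm:main}
Under Assumptions \ref{ass:F} and \ref{ass:w}, the following hold.
\begin{enumerate}
\item For concave $h$, some scheme $(1,2,\dots,k,n)$ is optimal. For concave and increasing $h$, the scheme $(1,2,\dots,n)$ is optimal.
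\item For convex $h$, some scheme $(1,k,n)$ is optimal. For convex and increasing $h$, the scheme $(1,n-1,n)$ is optimal.
\end{enumerate}
\end{thm}

To prove Theorem~\ref{thm:main}, we compare $h$ with three kinds of chord. It always lies above a chord from $(0,0)$, because $h(t)/t$ is decreasing. It lies above a chord to $(1,0)$ if it is increasing. It lies above every other chord if it is concave, and below if it is convex. These three facts settle the first cut, the last cut and the cuts in between.

The identity also determines $k$ in the convex case. The next result is not used in proving the theorem. Its first assertion is the ironing by rank of \cite{chn}, applied to grades.

\begin{prop}\label{prop:convex}
Let $h$ be integrable and $n\ge3$. The set of optimal schemes does not depend on $w$. If $h$ is convex, then $(1,n-1,n)$ is optimal when $(n-1)a_{n-1}\ge a_1$, and $(1,n)$ is optimal otherwise.
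\end{prop}

For example, take $F(\theta)=\theta^p$ on $[0,1]$ with $\frac12<p<1$. Then $h(t)=t^{-\alpha}$ with $\alpha=1/p-1$, and $a_{k+1}/a_k=1-\alpha/k$ for $1\le k\le n-2$. The last rank should have its own grade when $(n-1)\prod_{k=1}^{n-2}(1-\alpha/k)\ge1$. For $n=3$ this reads $p\ge\frac23$, the threshold in Goel's three-agent example.

\section{Conclusion}

With linear costs, choosing a grading scheme amounts to choosing the vertices of a random polygon inscribed in the curve $h$. Wages only determine the positive weights attached to its heights. Goel's fine and coarse optimal schemes then reflect the fact that a concave curve lies above its chords and a convex curve lies below them.

\appendix

\section{Proofs for Section 3 (Equilibrium)}

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
If $v_1=v_n$, zero effort is strictly dominant and there is nothing more to prove. So let $v_1>v_n$, and write $d_k=v_k-v_{k+1}$. If the rivals follow a strictly decreasing strategy, an agent who imitates type $s$ has expected prize
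\[
P(s)=v_n+\sum_{k=1}^{n-1}d_k\Pr[T_k>s].
\]

\emph{Existence.} The strategy $X_v$ is continuous and strictly decreasing, and tends to $0$ as $t\to1$. Against it, type $t$ earns
\[
v_n+\sum_{k=1}^{n-1}d_k\,\E\!\left[\one\{T_k>s\}\left(1-\frac{Q(t)}{Q(T_k)}\right)\right]
\]
by imitating $s$. The factor in parentheses is positive exactly when $T_k>t$, so $s=t$ is best. An effort outside the range of $X_v$ earns no more than the limit of this payoff as $s\to0$ or $s\to1$. Thus $X_v$ is an equilibrium. Integrating $X_v$ over $t$ turns $\one\{T_k>t\}$ into $T_k$, which gives the expected effort $\sum_k d_ka_k$.

\emph{Uniqueness.} Let $X$ be any symmetric equilibrium. No effort level is chosen with positive probability. Otherwise all rivals would tie there with positive probability, and an arbitrarily small increase in effort would bring a gain bounded away from zero. For $s<t$, adding the constraints that neither type imitate the other gives $(Q(t)-Q(s))(X(s)-X(t))\ge0$. So $X$ is decreasing, and strictly so since there are no ties. The same two constraints now read
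\[
\frac{P(s)-P(t)}{Q(t)}\le X(s)-X(t)\le\frac{P(s)-P(t)}{Q(s)} .
\]
As $P$ is a polynomial and $Q$ is continuous, $X'=P'/Q$. Zero effort earns at least $v_n$, so $0\le Q(t)X(t)\le P(t)-v_n$, and hence $X(t)\to0$ as $t\to1$. These two conditions determine $X$.
\end{proof}

\section{Proofs for Section 4 (Grading schemes)}

\begin{proof}[Proof of Lemma~\ref{lem:polygon}]
The $a_k$ are finite, because $h$ is integrable and $T_1,\dots,T_{n-1}$ have bounded densities. Let $b_k=\E[h_g(T_k)]$, so that $b_0=b_n=0$. For $k$ in a block $i+1,\dots,j$,
\[
h_g(T_k)-h_g(T_{k-1})=\frac{T_k-T_{k-1}}{T_j-T_i}\,\bigl(h(T_j)-h(T_i)\bigr).
\]
Permuting the $j-i$ gaps of this block preserves the distribution and leaves $T_i$ and $T_j$ in place. So these $j-i$ increments, which are integrable, have equal expectations. They add up to $h(T_j)-h(T_i)$, and therefore
\begin{equation}\label{eq:slope}
b_k-b_{k-1}=\frac{a_j-a_i}{j-i}.
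\end{equation}
Now sum the formula of Lemma~\ref{lem:eq} by parts, and apply \eqref{eq:prizes} and \eqref{eq:slope}:
\[
e(g)=\sum_{k=1}^n v_k(g)(a_k-a_{k-1})
=\sum_{\text{blocks}}(v^*_{i+1}+\dots+v^*_j)\,\frac{a_j-a_i}{j-i}
=\sum_{k=1}^n v_k^*(b_k-b_{k-1}).
\]
Summing by parts once more gives \eqref{eq:polygon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $h$ is integrable. Take consecutive cuts $i<j$ of a scheme, and add a cut $m$ between them. The polygon changes only on $[T_i,T_j]$, where the chord $\ell$ of $h$ is replaced by two segments meeting at $(T_m,h(T_m))$. By Lemma~\ref{lem:polygon}, effort weakly rises if $h(T_m)\ge\ell(T_m)$ in every realization, and weakly falls if the reverse inequality always holds. This gives three rules.
\begin{enumerate}
\item[(a)] If $i=0$, effort weakly rises, since $\ell(T_m)=T_m\,h(T_j)/T_j\le T_m/Q(T_m)=h(T_m)$.
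\item[(b)] If $j=n$ and $h$ is increasing, effort weakly rises, since $\ell(T_m)\le h(T_i)\le h(T_m)$.
\item[(c)] If $0<i<j<n$, effort weakly rises for concave $h$ and weakly falls for convex $h$.
\end{enumerate}
There are finitely many schemes, so we can start from an optimal one. By (a), we may add the cut $1$ if it is missing. If $h$ is increasing, then by (b) we may also add the cut $n-1$. Let $k$ be the largest cut below $n$, so that $k=n-1$ if $h$ is increasing. By (c), working one cut at a time, we may add all cuts strictly between $1$ and $k$ if $h$ is concave, and delete them all if $h$ is convex. The result is $(1,2,\dots,k,n)$ or $(1,k,n)$ respectively, and it is still optimal.

Suppose instead that $h$ is not integrable.\footnote{This can happen under the assumptions of \cite{goel} as well, for instance when $Q(t)=t^2(1-\log t)$.} Since $h$ is bounded on $[\frac12,1)$ and the density of $T_1$ is bounded away from zero on $(0,\frac12)$, we have $a_1=\infty$. Any scheme with a cut at $1$ has $v_1(g)>v_2(g)$, so by Lemma~\ref{lem:eq} it yields infinite expected effort and is optimal. This includes all the schemes named in the theorem.
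\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Write $b(g)$ for the sequence $(b_k)$ in the proof of Lemma~\ref{lem:polygon}. By \eqref{eq:slope}, it is the linear interpolation of $(a_k)$ between the cuts of $g$. Let $A$ be the least concave majorant of $(a_k)$ on $\{0,\dots,n\}$. Then $b(g)\le A$ for every $g$, with equality when the cuts are the indices at which $a_k=A_k$. By Lemma~\ref{lem:polygon}, $g$ is optimal exactly when $b(g)=A$, a condition that does not involve $w$.

Let $h$ be convex and $g=(1,n-1,n)$. Then $h\le h_g$ on $[T_1,T_{n-1}]$, so $a_k\le b_k(g)$ for all $k$. Hence $A$ is the least concave majorant of the four points $(k,a_k)$ with $k=0,1,n-1,n$, and some optimal scheme has no other cuts. By rule (a), we may take it to be $(1,n)$ or $(1,n-1,n)$. The latter is at least as good exactly when $(n-1,a_{n-1})$ lies on or above the segment from $(1,a_1)$ to $(n,0)$, that is, when $a_{n-1}\ge a_1/(n-1)$.
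\end{proof}

\end{document}
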